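\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rot}{rot}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{String Topology and Based Loops with a Marked Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Malm's theorem that the Hochschild cohomology of $C_*\Omega X$ is a Batalin-Vilkovisky (BV) algebra when $X$ is an oriented Poincar\'e duality space, and that for a closed manifold it is the BV algebra of string topology. The coefficient ring and the fundamental group are arbitrary. The chains on the space of based loops with one marked point form a $C_*\Omega X$-bimodule equivalent to $C_*\Omega X$, and inserting a free loop at the marked point commutes strictly with both actions. This reduces the comparison of the loop product with the cup product to the naturality of Hochschild theory in its coefficients. No spectra or $A_\infty$-morphisms are needed.
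\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, oriented, smooth $d$-manifold with free loop space $LM=\Map(S^1,M)$. Chas and Sullivan~\cite{CS} defined the \emph{loop product} $\circ$ on $\mathbb{H}_*(LM)=H_{*+d}(LM)$ by intersecting two families of loops at their basepoints and concatenating. Rotating loops gives an operator $\Delta$ of degree $1$, and the two operations make $\mathbb{H}_*(LM)$ a BV algebra.

Both operations have counterparts in Hochschild theory. For any connected space $X$, Goodwillie~\cite{Go} and Burghelea and Fiedorowicz~\cite{BF} identified $HH_*(C_*\Omega X)$ with $H_*(LX)$, with Connes' operator $B$ corresponding to $\Delta$. For aspherical manifolds, work of Abbaspour, Cohen, and Gruher~\cite{ACG} and of Vaintrob~\cite{Va} related the loop product to the cup product on Hochschild cohomology. The general statement is the main theorem of Malm~\cite{Ma}, and our purpose is to give it a simpler proof.

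\begin{thm}[Malm]\label{thm:main}
Fix a commutative ring $k$ and a connected, $k$-oriented Poincar\'e duality space $X$ of dimension $d$. Put $A=C_*(\Omega X;k)$.
\begin{enumerate}
\item[(a)] Poincar\'e duality extends to differential graded coefficients over $A$. It gives a quasi-isomorphism from the Hochschild cochains of $A$ to the shifted Hochschild chains, and hence an isomorphism
\[
D\colon HH^*(A)\to HH_{*+d}(A).
\]
\item[(b)] The cup product and $\kappa=-D^{-1}BD$ make $HH^*(A)$ a BV algebra whose bracket is the Gerstenhaber bracket.
\item[(c)] If $X=M$ is a closed smooth manifold and $\Gamma$ is the Goodwillie isomorphism, then
\[
\Gamma D\colon (HH^*(A),\cup,\kappa)\to(\mathbb{H}_*(LM),\circ,-\Delta)
\]
is an isomorphism of BV algebras.
\end{enumerate}
\end{thm}

As in~\cite{Ma}, cohomology is graded homologically and the BV operator of string topology is taken to be $-\Delta$. To use $+\Delta$ instead, negate the operator and the bracket on both sides.

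Malm's proof replaces $\Omega X$ by a topological group and converts bimodules into modules under conjugation. The antipode identity holds on chains only up to homotopy, so this step uses $A_\infty$-morphisms built by acyclic models. He then compares the products through fiberwise Atiyah duality, topological Hochschild cohomology, and the equivalence between $Hk$-algebras and differential graded algebras.

We work with singular chains and bimodules throughout. Let $P$ be the space of pairs $(\alpha,\beta)$ of Moore paths, with $\alpha$ running from the basepoint to a variable point and $\beta$ running back. The proof rests on the two maps
\[
\Omega X\longleftarrow P\longrightarrow LX,\qquad
\alpha\beta\longleftarrow(\alpha,\beta)\longrightarrow\beta\alpha .
\]
The first makes $C_*P$ a bimodule equivalent to $A$, and the second induces the Goodwillie isomorphism. The usual Thom class construction of the loop product also lets a cycle $x$ in $LM$ act on $C_*P$, through bimodule maps. Therefore $x\circ-$, transported to $HH^*(A)$, commutes with right cup multiplication. Since the units correspond, the products agree.

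Several of the ideas come from earlier work. The description of $D$ as cap product with the class of constant loops is in~\cite{Ma}; see also Menichi~\cite{Me11}, who treats discrete and path-connected loop groups. This duality is now known as the Calabi-Yau property of $A$, and other accounts are in~\cite{Ab,BD,CG,HR}. The reduction to ordinary local coefficients follows Klein~\cite{Kl}, Dwyer, Greenlees, and Iyengar~\cite{DGI}, and Malm. We deduce (b) from (a) as Malm does, by the argument of Ginzburg~\cite{Gi} and Menichi~\cite{Me09}. Exchanging $\alpha\beta$ for $\beta\alpha$ is the familiar device behind the Morita invariance of Hochschild homology. The outline of our proof of (c) is modeled on symplectic topology, where the open-closed map is a module map by way of the closed-open map~\cite{Ga,RS}. For open-closed string topology see~\cite{BCT}, and see Li~\cite{Li} for a closed-open map of differential graded Lie algebras. Rivera and Takeda~\cite{RT} give a different chain-level model of the loop product over any ring, using fine triangulations and local higher homotopies. What we add is the use of the strict bimodule $C_*P$ for both the duality and the product, which makes higher homotopies unnecessary.

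Section~\ref{sec:bg} fixes conventions and states what we quote beyond textbook material: the calculus identities for Hochschild operations, Goodwillie's theorem, and the definition and unit of the loop product. All of these are also inputs to~\cite{Ma}, and we use no result proved there. Section~\ref{sec:hh} proves (a), and Section~\ref{sec:bv} proves (b) and (c). Appendix~\ref{app} checks two standard formulas.

\section{Background and Preliminaries}\label{sec:bg}

\subsection{Singular Chains and Moore Paths}

We use the Koszul sign rule, and $C_*$ denotes normalized singular chains over $k$. We often give a map of spaces and its induced maps the same name. The Eilenberg-Zilber cross product $\times$ is a natural, associative, graded-commutative quasi-isomorphism, and the Alexander-Whitney map $AW$ is a natural left inverse to it. The cap product of a $p$-cochain $u$ with an $n$-simplex $\sigma$ is $u\cap\sigma=u(\sigma|_{[0,p]})\,\sigma|_{[p,n]}$. For a cochain pulled back from the first factor of a product, we have on the chain level
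\begin{equation}\label{eq:capcross}
(\mathrm{pr}_1^*u)\cap(a\times b)=(u\cap a)\times b;
\end{equation}
see Appendix~\ref{app:cap}.

Let $X$ be a connected CW complex with basepoint $*$ and fundamental group $\pi$. It is a \emph{$k$-oriented Poincar\'e duality space} of dimension $d$ if it is given a class $[X]\in H_d(X;k)$ such that $-\cap[X]\colon H^*(X;E)\to H_{*+d}(X;E)$ is bijective for every $k\pi$-module $E$. Closed, connected, $k$-oriented manifolds are examples. We will not need $X$ to be finite.

A Moore path $\gamma$ has a length $\ell(\gamma)\ge0$, and $\gamma\gamma'$ means $\gamma$ followed by $\gamma'$. Let $\Omega$ be the monoid of Moore loops at $*$, and let $A=C_*\Omega$, so that $H_0A=k\pi$. Let $L$ be the space of all closed Moore paths, and let $c\colon X\to L$ be the inclusion of those of length $0$. For $\theta\in\mathbb{R}$ and $\gamma\in L$, the loop $\rot_\theta\gamma$ is obtained by extending $\gamma$ periodically and starting at time $\theta$; loops of length $0$ are fixed. This is continuous in $(\theta,\gamma)$.

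The starting point map $L\to X$ is a Hurewicz fibration. Rescaling to unit length is a fiber homotopy equivalence $L\to LX$ that respects concatenation up to fiberwise homotopy, and we use it to identify $H_*(L)$ with $H_*(LX)$.

\subsection{Hochschild Constructions}

Bimodules are differential graded $A$-bimodules, that is, modules over $A^e=A\otimes A^{\mathrm{op}}$. A \emph{morphism} is a homogeneous map, of any degree, commuting with the differentials and with both actions in the graded sense.

Let $\varepsilon\colon Q\to A$ be the normalized two-sided bar resolution, and let $\delta\colon Q\to Q\otimes_AQ$ be deconcatenation. The Hochschild complexes of a bimodule $N$ are
\[
CH^*(A,N)=\Hom_{A^e}(Q,N),\qquad CH_*(A,N)=N\otimes_{A^e}Q .
\]
We omit $N$ from the notation when $N=A$. Since $A/k$ is $k$-free and nonnegatively graded, $Q$ is semifree and nonnegatively graded. Hence both functors are exact and preserve quasi-isomorphisms, and maps out of $Q$ lift through surjective quasi-isomorphisms~\cite[\S6]{FHT}.

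Applying $A\otimes_{A^e}-$ to $\delta$ gives a chain map $\bar\delta\colon CH_*(A)\to Q\otimes_{A^e}Q$,
\[
\bar\delta(a_0[a_1|\cdots|a_n])=\sum_{p=0}^n a_0[a_1|\cdots|a_p]\otimes[a_{p+1}|\cdots|a_n],
\]
with $(\varepsilon\otimes1)\bar\delta=\id$. For $f\in CH^*(A,N)$, $g\in CH^*(A)$, and $w\in CH_*(A)$, the usual cup and cap products are
\[
f\cup g=(f\otimes_Ag)\delta\in CH^*(A,N),\qquad f\cap w=(f\otimes1)\bar\delta w\in CH_*(A,N).
\]
The unit $1\in HH^*(A)$ is the class of $\varepsilon$. These formulas show that every morphism $h\colon N\to N'$ satisfies
\begin{equation}\label{eq:nat}
h_*(f\cup g)=(h_*f)\cup g,\qquad h_*(f\cap w)=(h_*f)\cap w .
\end{equation}

A \emph{trace} on $N$ is a chain map $\mathrm{tr}\colon N\to J$ to a complex of $k$-modules such that $\mathrm{tr}(an)=(-1)^{|a||n|}\mathrm{tr}(na)$. It induces a chain map
\begin{equation}\label{eq:trace}
\mathrm{tr}_\#\colon CH_*(A,N)\to J,\qquad n\otimes b\mapsto\mathrm{tr}(n\,\varepsilon(b)),
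\end{equation}
which is natural for commutative squares of traces.

\begin{thm}[\cite{Ge,GDT,TT}]\label{thm:calculus}
The cup product and the Gerstenhaber bracket make $HH^*(A)$ a Gerstenhaber algebra. On $HH_*(A)$, Connes' operator and the operators $i_f=f\cap-$ satisfy
\[
B^2=0,\qquad i_{f\cup g}=i_fi_g,\qquad i_{[f,g]}=(-1)^{|f|+1}\bigl[[B,i_f],i_g\bigr].
\]
\end{thm}

These identities hold for any differential graded algebra over any $k$, since the homotopies that prove them are universal formulas with integer coefficients. Sign conventions vary, and ours are those of~\cite{Ma}. For example, if $f$ is a derivation and $g$ a central element of an ungraded algebra, then $[f,g]=f(g)$, $Ba=1[a]$, and $[[B,i_f],i_g]a=f(g)a$.

A \emph{BV algebra} is a Gerstenhaber algebra with an operator $\kappa$ of degree $1$ such that $\kappa^2=0$ and
\begin{equation}\label{eq:bv}
[f,g]=(-1)^{|f|}\bigl(\kappa(fg)-\kappa(f)g-(-1)^{|f|}f\kappa(g)\bigr).
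\end{equation}

\subsection{The Goodwillie Isomorphism}

The circle acts on $LX$ by $(s\gamma)(t)=\gamma(s+t)$, and $\Delta y$ is the image of $[S^1]\times y$ under this action. Let $Z_n=\Omega^{n+1}$ be the cyclic bar construction of $\Omega$. Using barycentric coordinates $t=(t_0,\dots,t_n)$, define $\lambda\colon\Delta^n\times Z_n\to L$ by
\begin{equation}\label{eq:lambda}
\lambda(t;\omega_0,\dots,\omega_n)=\rot_\theta(\omega_0\cdots\omega_n),\qquad
\theta=\sum_{j=0}^n t_j\,\ell(\omega_0\cdots\omega_j).
\end{equation}
These maps respect the simplicial identifications, and they assemble to Goodwillie's map $|Z|\to LX$; see Appendix~\ref{app:good}. The associated chain map $CH_*(A)\to C_*L$ is
\begin{equation}\label{eq:chainmap}
a_0[a_1|\cdots|a_n]\mapsto\pm\lambda_*(\iota_n\times a_0\times\dots\times a_n),
\end{equation}
where $\iota_n$ is the identity simplex of $\Delta^n$ and the sign comes from the suspensions. It is $+$ for $n=0$.

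\begin{thm}[{\cite[\S V.1]{Go}, \cite{BF}}]\label{thm:good}
The induced map $\Gamma\colon HH_*(A)\to H_*(LX)$ is an isomorphism, and $\Gamma B=\Delta\Gamma$.
\end{thm}

\subsection{The Loop Product}

Suppose that $X=M$ is a closed, smooth, $k$-oriented $d$-manifold. Let $U$ be an open tubular neighborhood of the diagonal $M\subset M\times M$. Let $\tau$ be a normalized cocycle on $(U,U\setminus M)$ representing the Thom class, oriented so that capping with it sends $[M]\times[M]$ to the class of the diagonal.

Consider a Hurewicz fibration $F\to M$ with a map $m\colon L\times_MF\to F$. Let $V=L\times_MF$ and $W$ be the preimages in $L\times F$ of the diagonal and of $U$. A cycle $x\in C_nL$ determines a zigzag
\begin{equation}\label{eq:zigzag}
\begin{split}
C_*F&\xrightarrow{\ (-1)^{d(n-d)}x\times-\ }C_*\bigl(L\times F,(L\times F)\setminus V\bigr)
\xleftarrow{\ \simeq\ }C_*(W,W\setminus V)\\
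&\xrightarrow{\ \tau\cap-\ }C_*W\xleftarrow{\ \simeq\ }C_*V\xrightarrow{\ m\ }C_*F
\end{split}
\end{equation}
of total degree $n-d$, in which $\tau$ is pulled back to $W$. The first backward arrow is a quasi-isomorphism by excision. The second is one because $V\subset W$ is the pullback of the homotopy equivalence $M\subset U$ along a fibration.

When $F=L$ and $m$ is concatenation, the induced operator on $H_*(L)$ is the loop product $y\mapsto x\circ y$. This is the Thom class definition of Cohen and Jones~\cite{CJ}, with the signs of Tamanoi~\cite[\S3]{Ta}. The class $c_*[M]$ is its unit~\cite[\S3]{Ta}:
\begin{equation}\label{eq:unit}
x\circ c_*[M]=x .
\end{equation}

\section{Hochschild Homology and Cohomology}\label{sec:hh}

\subsection{Duality with Bimodule Coefficients}

Let $X$ be a $k$-oriented Poincar\'e duality space of dimension $d$. Choose a cycle $z\in CH_d(A)$ with $\Gamma[z]=c_*[X]$. This section proves the following.

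\begin{thm}\label{thm:duality}
For every bimodule $N$, the map
\[
D_N\colon CH^*(A,N)\to CH_{*+d}(A,N),\qquad f\mapsto f\cap z,
\]
is a quasi-isomorphism.
\end{thm}

We define $D$ to be the map on homology induced by $D_A$. Malm arrives at this same formula for his isomorphism in~\cite[\S4.3]{Ma}. If $E$ is a left $A$-module, with $A$ acting on the right through the augmentation, then $D_E$ gives an isomorphism $\Ext_A^*(k,E)\cong\Tor^A_{*+d}(k,E)$. This is the one-sided form of Poincar\'e duality with coefficients in $E$. Thus Theorem~\ref{thm:duality} contains Theorem~\ref{thm:main}(a).

\subsection{Based Loops with a Marked Point}

\begin{defn}
Let $P$ be the space of pairs of Moore paths $(\alpha,\beta)$, where $\alpha$ runs from $*$ to some point $v\in X$ and $\beta$ runs from $v$ to $*$. We regard $P$ as a space over $X$ by means of the \emph{marked point} $v$. Let $\Omega$ act on both sides by $\omega(\alpha,\beta)\omega'=(\omega\alpha,\beta\omega')$, and let $R$ be the bimodule $C_*P$. Define
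\[
\mu\colon P\to\Omega,\quad\mu(\alpha,\beta)=\alpha\beta,\qquad\qquad
\nu\colon P\to L,\quad\nu(\alpha,\beta)=\beta\alpha .
\]
\end{defn}

The projection $P\to X$ is a Hurewicz fibration: to lift a path starting at $v$, append its initial segments to $\alpha$ and prepend their reverses to $\beta$. Both actions preserve the fibers.

A point of $P$ is a loop $\omega\in\Omega$ together with a time in $[0,\ell(\omega)]$. So $\mu$ is a homotopy equivalence with a section, and $\mu\colon R\to A$ is a surjective quasi-isomorphism of bimodules.

The map $\nu$ lies over $X$, and
\begin{equation}\label{eq:nu}
\nu(\omega\alpha,\beta)=\beta\omega\alpha=\nu(\alpha,\beta\omega).
\end{equation}
Since the cross product is graded-commutative, $\nu\colon R\to C_*L$ is a trace.

\begin{prop}\label{prop:good}
The maps $\Gamma\mu_*$ and $\nu_\#$ from $HH_*(A,R)$ to $H_*(L)$ are equal.
\end{prop}

\begin{proof}
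Consider the cyclic bar construction $P\times\Omega^n$ with coefficients in $P$. Its first face replaces $\beta$ by $\beta\omega_1$, its last face replaces $\alpha$ by $\omega_n\alpha$, and its other faces multiply adjacent loops. For $s\in[0,1]$, put
\[
\lambda^s(t;\alpha,\beta,\omega_1,\dots,\omega_n)=\rot_{s\vartheta}(\beta\omega_1\cdots\omega_n\alpha),\qquad
\vartheta=\sum_{j=0}^nt_j\,\ell(\beta\omega_1\cdots\omega_j).
\]
The loop $\beta\omega_1\cdots\omega_n\alpha$ and the number $\vartheta$ each respect the simplicial identifications. Formula~\eqref{eq:chainmap} therefore turns $\lambda^0$ and $\lambda^1$ into chain homotopic maps $CH_*(A,R)\to C_*L$.

Setting $\omega_0=\alpha\beta$ in~\eqref{eq:lambda} gives $\theta=\ell(\alpha)+\vartheta$. Hence $\lambda^1$ is $\lambda$ composed with $\mu$, and it induces $\Gamma\mu_*$. The map $\lambda^0$ does not depend on $t$. For $n>0$ the image of $\iota_n$ in the normalized chains of a point is zero, so the chain map of $\lambda^0$ vanishes in bar length $n>0$. In bar length $0$ it is $\nu$. It is therefore $\nu_\#$.
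\end{proof}

\subsection{Ordinary Local Coefficients}

Let $\hat X$ be the covering of $X$ obtained from $P$ by replacing $\alpha$ and $\beta$ with their homotopy classes relative to endpoints. The two actions of $\pi$ make it a principal $(\pi\times\pi^{\mathrm{op}})$-covering. So $K=C_*\hat X$ is a complex of free modules over $\Lambda=(k\pi)^e$. We regard it as an $A$-bimodule through $A\to k\pi$.

The pairs $([\alpha],[\alpha]^{-1})$ form a copy of the universal cover $\tilde X$ inside $\hat X$, with deck transformations $y\mapsto gyg^{-1}$, and $\hat X$ is induced from $\tilde X$ along $g\mapsto(g,g^{-1})$. Thus, for a $k\pi$-bimodule $N$,
\begin{equation}\label{eq:local}
\Hom_{A^e}(K,N)=C^*(X;N^{\mathrm{ad}}),\qquad N\otimes_{A^e}K=C_*(X;N^{\mathrm{ad}}),
\end{equation}
where $N^{\mathrm{ad}}$ is $N$ with the conjugation action of $\pi$.

Choose a morphism $\rho\colon Q\to R$ with $\mu\rho=\varepsilon$. It is a quasi-isomorphism. Let $\phi\colon Q\to K$ be its composite with the map $R\to K$ induced by $P\to\hat X$.

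\begin{lemma}\label{lem:cover}
For every $k\pi$-bimodule $N$, the maps
\[
\phi^*\colon\Hom_{A^e}(K,N)\to CH^*(A,N),\qquad
1\otimes\phi\colon CH_*(A,N)\to N\otimes_{A^e}K
\]
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
For a space $S$ over $X$, consider the natural map
\[
\Lambda\otimes^{\mathbb{L}}_{A^e}C_*(S\times_XP)\to C_*(S\times_X\hat X).
\]
It is a quasi-isomorphism when $S$ is the basepoint, since $C_*(\Omega\times\Omega)$ is equivalent to the free bimodule $A\otimes A$. Because $P$ and $\hat X$ are fibrations over $X$, both sides turn a homotopy equivalence $S'\to S$ into a quasi-isomorphism. As $X$ is connected, the map is then a quasi-isomorphism for every contractible $S$. Both sides have Mayer-Vietoris sequences, so induction on the dimension and the number of cells gives the same for finite complexes $S$. Passing to the colimit over finite subcomplexes gives it for $S=X$.

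Thus $\phi$ induces a quasi-isomorphism $\Lambda\otimes_{A^e}Q\to K$. These are nonnegatively graded complexes of free $\Lambda$-modules, so it is a homotopy equivalence. Now apply $\Hom_\Lambda(-,N)$ and $N\otimes_\Lambda-$.
\end{proof}

\begin{prop}\label{prop:discrete}
Let $N$ be a $k\pi$-bimodule, placed in any one degree. Under Lemma~\ref{lem:cover} and~\eqref{eq:local}, $D_N$ induces the classical cap product with $[X]$. In particular, it is a quasi-isomorphism.
\end{prop}

\begin{proof}
Put $\zeta=\bar\delta z\in Q\otimes_{A^e}Q$. The map in question is
\begin{equation}\label{eq:slant}
(1\otimes\phi)D_N\phi^*\colon u\mapsto(u\otimes1)(\phi\otimes\phi)\zeta ,
\end{equation}
so we must find the homology class of $(\phi\otimes\phi)\zeta$ in $K\otimes_{A^e}K$.

Let $L_2$ be the space of pairs of Moore paths $(\gamma,\gamma')$ for which $\gamma\gamma'$ is defined and closed. Concatenation $e\colon L_2\to L$ is a homotopy equivalence, for the same reason that $\mu$ is. Pairs of paths of length $0$ give a map $c_2\colon X\to L_2$ with $ec_2=c$. Define
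\[
\nu_2\colon P\times P\to L_2,\qquad\bigl((\alpha,\beta),(\alpha',\beta')\bigr)\mapsto(\beta\alpha',\beta'\alpha).
\]
For $r,r'\in P$ we have $\nu_2(\omega r\omega',r')=\nu_2(r,\omega'r'\omega)$. So $\nu_2$ and the cross product give a chain map $\nu_2\colon R\otimes_{A^e}R\to C_*L_2$.

We also have $e\nu_2(r,r')=\nu(r\,\mu(r'))$. Since $\mu\rho=\varepsilon$, this gives $e\nu_2(\rho\otimes\rho)\zeta=\nu_\#(\rho\otimes1)\zeta$. By Proposition~\ref{prop:good}, the class of this cycle is
\[
\Gamma[(\varepsilon\otimes1)\zeta]=\Gamma[z]=c_*[X].
\]
Because $e$ is a homotopy equivalence, it follows that
\begin{equation}\label{eq:two}
[\nu_2(\rho\otimes\rho)\zeta]=(c_2)_*[X]\quad\text{in }H_d(L_2).
\end{equation}

Now pass to homotopy classes of paths. This maps $L_2$ to a covering $\hat X_2$ of $X\times X$. The formula for $\nu_2$ identifies $\hat X_2$ with the quotient of $\hat X\times\hat X$ by the free action $(y,y')\mapsto(gyh,h^{-1}y'g^{-1})$, where $g,h\in\pi$. By naturality, $\times$ and $AW$ descend to maps between the coinvariants $K\otimes_{A^e}K$ and $C_*\hat X_2$, and $AW$ is still a left inverse to $\times$.

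Represent $[X]$ by $\sum n_\sigma\sigma$, and lift each $\sigma$ to a simplex $\tilde\sigma$ of $\tilde X\subset\hat X$. The image of~\eqref{eq:two} in $\hat X_2$ says that the cross product of $(\phi\otimes\phi)\zeta$ is homologous to $\sum n_\sigma(\tilde\sigma,\tilde\sigma)$. Applying $AW$, we find that $(\phi\otimes\phi)\zeta$ is homologous to
\[
\sum_\sigma n_\sigma\sum_{p=0}^d\tilde\sigma|_{[0,p]}\otimes\tilde\sigma|_{[p,d]} .
\]
Substituting this cycle in~\eqref{eq:slant} gives the defining formula for $u\cap[X]$ with local coefficients.
\end{proof}

\subsection{Arbitrary Coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Call $N$ \emph{good} if $D_N$ is a quasi-isomorphism. Since $D_N$ is natural in $N$, good bimodules are closed under quasi-isomorphisms and extensions.

Let $N_{\ge n}\subset N$ be spanned by the elements of degree greater than $n$ and the cycles of degree $n$. It is a sub-bimodule because $A$ is nonnegatively graded. The quotient $N_{\ge n}/N_{\ge n+1}$ maps quasi-isomorphically onto the $k\pi$-bimodule $H_nN$, so it is good by Proposition~\ref{prop:discrete}. By induction, $N_{\ge m}/N_{\ge n}$ is good for all $m\le n$.

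Fix $m$, and write $N_{\ge m}=\varprojlim_nN_{\ge m}/N_{\ge n}$. The functor $CH^*(A,-)$ preserves all limits. The functor $CH_*(A,-)$ preserves this one, because $CH_*(A,N_{\ge n})$ vanishes in degrees less than $n$. By exactness, both resulting towers consist of surjections. The Milnor $\varprojlim^1$ sequence now shows that $N_{\ge m}$ is good.

Finally, both functors preserve the increasing union $N=\bigcup_mN_{\ge m}$. This is clear for chains. It holds for cochains because $Q$ is nonnegatively graded, so that a cochain of degree $j$ takes its values in $N_{\ge j-1}$. Homology commutes with increasing unions, and so $N$ is good.
\end{proof}

\section{BV Algebra Structures}\label{sec:bv}

\subsection{Multiplicative Structures}

In this subsection $X=M$ is a closed, smooth, $k$-oriented manifold. We apply the zigzag~\eqref{eq:zigzag} to $F=P$, with the map that inserts a loop at the marked point:
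\[
m\colon L\times_MP\to P,\qquad m\bigl(\gamma,(\alpha,\beta)\bigr)=(\alpha,\gamma\beta).
\]

\begin{prop}\label{prop:action}
For every cycle $x\in C_nL$, the zigzag~\eqref{eq:zigzag} for $F=P$ consists of bimodule morphisms. Under $\nu_\#$, the operator it induces on $HH_*(A,R)$ corresponds to $x\circ-$ on $H_*(L)$.
\end{prop}

\begin{proof}
Let $\Omega$ act on both sides of $L\times P$ through $P$. These actions preserve the projection to $M\times M$, and therefore preserve $W$, $V$, and the complement of $V$. So every term of the zigzag is a bimodule, and the inclusions are morphisms. The map $x\times-$ is a morphism because the cross product is associative and graded-commutative. The map $m$ is one because it commutes with both actions. The pullback of $\tau$ along either action map $W\times\Omega\to W$ is $\mathrm{pr}_1^*\tau$. Hence~\eqref{eq:capcross} and graded commutativity give
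\[
\tau\cap(wa)=(\tau\cap w)a,\qquad\tau\cap(aw)=(-1)^{d|a|}a(\tau\cap w)
\]
for $a\in A$ and $w\in C_*(W,W\setminus V)$. So $\tau\cap-$ is also a morphism.

The map $1\times\nu\colon L\times P\to L\times L$ lies over $M\times M$. It carries insertion to concatenation, since
\[
\nu(\alpha,\gamma\beta)=\gamma\beta\alpha=\gamma\,\nu(\alpha,\beta).
\]
Thus $\nu$ and $1\times\nu$ give a strictly commutative diagram from the zigzag for $P$ to the zigzag for $L$. By~\eqref{eq:nu}, each of the six comparison maps is a trace. Applying~\eqref{eq:trace} gives a commutative diagram from $CH_*(A,-)$ of the first zigzag to the second zigzag, and the second zigzag defines $x\circ-$.
\end{proof}

\begin{thm}\label{thm:ring}
The isomorphism $\Theta=\Gamma D\colon HH^*(A)\to\mathbb{H}_*(LM)$ takes the cup product to the loop product.
\end{thm}

\begin{proof}
Fix a cycle $x\in C_nL$. Attach the quasi-isomorphism $\mu\colon R\to A$ to both ends of the zigzag for $P$. This gives a zigzag of bimodule morphisms from $A$ to $A$ whose backward arrows are quasi-isomorphisms. It induces operators $\Phi^x$ on $HH^*(A)$ and $\Phi_x$ on $HH_*(A)$. Applying~\eqref{eq:nat} to each arrow shows that
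\[
\Phi^x(g)=\Phi^x(1\cup g)=\Phi^x(1)\cup g,\qquad D\Phi^x=\Phi_xD .
\]
Propositions~\ref{prop:good} and~\ref{prop:action} show that $\Gamma\Phi_x(w)=x\circ\Gamma(w)$. Together these give
\[
\Theta\bigl(\Phi^x(1)\cup g\bigr)=x\circ\Theta(g)\qquad\text{for all }g\in HH^*(A).
\]
Since $\Theta(1)=\Gamma[z]=c_*[M]$, the case $g=1$ and~\eqref{eq:unit} show that $\Theta(\Phi^x(1))$ is the class of $x$. If $x$ represents $\Theta(f)$, then $\Phi^x(1)=f$ because $\Theta$ is injective. The last display then reads $\Theta(f\cup g)=\Theta(f)\circ\Theta(g)$.
\end{proof}

\subsection{Gerstenhaber and BV Structures}

We return to a Poincar\'e duality space $X$ and finish with the argument of Ginzburg and Menichi.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Theorem~\ref{thm:duality}.

For (b), the circle fixes constant loops, so $\Gamma B[z]=\Delta c_*[X]=0$. Hence $B[z]=0$. We have $\kappa^2=0$ because $B^2=0$. By definition $Df=i_f[z]$ and $BD=-D\kappa$, and Theorem~\ref{thm:calculus} gives $i_fDg=D(f\cup g)$. Expanding the double commutator,
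\begin{align*}
\bigl[[B,i_f],i_g\bigr][z]
&=BD(f\cup g)-(-1)^{|f|}i_fBDg-(-1)^{(|f|+1)|g|}i_gBDf\\
&=-D\bigl(\kappa(f\cup g)-(-1)^{|f|}f\cup\kappa g-\kappa f\cup g\bigr).
\end{align*}
By Theorem~\ref{thm:calculus}, the left side is $(-1)^{|f|+1}D[f,g]$. Cancelling $D$ gives~\eqref{eq:bv}.

For (c), $\Gamma D$ is an isomorphism of unital graded algebras by Theorem~\ref{thm:ring}, and Theorem~\ref{thm:good} gives
\[
\Gamma D\kappa=-\Gamma BD=-\Delta\Gamma D .
\]
The product and the operator determine the bracket by~\eqref{eq:bv}, so $\Gamma D$ is an isomorphism of BV algebras.
\end{proof}

\appendix

\section{Two Standard Formulas}\label{app}

\subsection{Cap and Cross Products}\label{app:cap}

We check~\eqref{eq:capcross} for a normalized $p$-cochain $u$ and simplices $a$ and $b$. The terms of $a\times b$ are indexed by lattice paths. If one of the first $p$ steps of a path is in the direction of $b$, then the front $p$-face of that term projects to a degenerate simplex of the first factor, on which $u$ vanishes. Every other path consists of $p$ steps in the direction of $a$, followed by an arbitrary lattice path for the product of the back face of $a$ with $b$. The initial steps contribute no inversions to the shuffle sign. The surviving terms therefore sum to $(u\cap a)\times b$.

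\subsection{Goodwillie's Map in Coordinates}\label{app:good}

Goodwillie's map is the unique $S^1$-equivariant map $|Z|\to LX$ whose value at $0\in S^1$ is the composite $|Z|\to B\Omega\to X$. Here the first arrow forgets $\omega_0$, and the second is the standard equivalence~\cite[\S15]{May}
\[
(t;\omega_1,\dots,\omega_n)\mapsto(\omega_1\cdots\omega_n)\Bigl(\sum_jt_j\,\ell(\omega_1\cdots\omega_j)\Bigr).
\]
The loop~\eqref{eq:lambda} starts at this point, so only its equivariance needs checking.

A point of $|Z|$ is a configuration in $\mathbb{R}/\mathbb{Z}$ with the label $\omega_i$ at $u_i=t_0+\dots+t_{i-1}$, and $s\in S^1$ acts by $u_i\mapsto u_i-s$. In these coordinates
\[
\theta=\sum_{i=0}^n(1-u_i)\,\ell(\omega_i).
\]
Written this way, \eqref{eq:lambda} makes sense for all real $u_0\le\dots\le u_n\le u_0+1$. It is unchanged when $(\omega_0,u_0)$ is moved to the end of the list as $(\omega_0,u_0+1)$, since the word is then rotated by $\ell(\omega_0)$ and $\theta$ decreases by the same amount. So it depends only on the configuration. Acting by $s$ adds $s\,\ell(\omega_0\cdots\omega_n)$ to $\theta$, which is rotation by $s$ after rescaling to unit length.

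\end{document}
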